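# The TAP–Plefka variational principle for spherical mixed p-spin models with a general interaction matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belius, Briend and Fomichov proved a TAP formula for spherical 2-spin models with a general interaction matrix and an external field of bounded rank. We extend it, at every temperature, to Hamiltonians that also contain an arbitrary mixed $p$-spin term. We identify the Plefka condition explicitly and show that it cannot be weakened. The matrices only need to be bounded and to have a limiting spectral distribution. The formula holds simultaneously for all external fields of vanishing Gaussian width. These include all Lipschitz fields of rank $o(N)$, even when chosen as functions of the disorder. For 2-spin models we also prove a finite-$N$ formula with an error of optimal order.

## 1. Introduction

### 1.1 The model

Let $B$ be the closed unit ball of $\mathbb R^N$ and $\pi_N$ the uniform probability measure on the unit sphere. Let $A=A_N$ be deterministic real symmetric matrices. We assume only that $\|A_N\|\le\Lambda$ and that the empirical spectral distributions converge weakly to some $\mu$.

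Let $\xi(t)=\sum_{p\ge2}\gamma_p^2t^p$, with $\gamma_p\ge0$, have radius of convergence greater than 1. The case $\xi\equiv0$ is allowed. With independent tensors $J_p$ of i.i.d. standard Gaussians, set
$$X(x)=N^{-1/2}\sum_{p\ge 2}\gamma_p\langle J_p,x^{\otimes p}\rangle,\qquad\text{so that}\quad \mathbb E X(x)X(x')=\xi(x\cdot x')/N .$$
For an external field $f:B\to\mathbb R$ define
$$h(x)=\tfrac12x\cdot Ax+X(x),\qquad F_N(f)=\frac1N\log\int e^{N(h+f)}\,d\pi_N .$$
The inverse temperature is absorbed in $A$, $\xi$ and $f$. A field has *rank $d$* if $f=f\circ P_U$, where $P_U$ is the orthogonal projection onto a subspace $U$ of dimension $d$.

### 1.2 Previous results

Belius and Kistler [BK] proved the TAP–Plefka formula for a GOE matrix and a linear field. It was extended to vector spins in [BFK]. For $\xi=0$ and $f=0$, the value of the free energy is due to Guionnet and Maïda [GM]. The strongest results that we know of in the present setting are the following.

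- **General matrices.** Belius, Briend and Fomichov [BBF] prove the TAP formula with error $o(1)$ for $\xi=0$ and Lipschitz fields of bounded rank. They assume that $\mu$ has a positive density on an interval, that its Stieltjes transform is finite at the upper edge, and that there are no outliers. They note that their proof does not directly extend to mixed $p$-spin models.
- **Mixed models with a field.** For $A=0$ and a fixed field of rank at most $cN/\log N$, Belius [B] proves a TAP upper bound with no Plefka condition. It is not tight in general at low temperature. He asks for matching upper and lower bounds at all temperatures.
- **Mixed models without a matrix or nonlinear field.** Subag [S1, S2] proves a TAP representation at multi-samplable overlaps, which are defined through the Gibbs measure, also on products of spheres. Together with Talagrand's description of the annealed phase [T1], this gives the case $A=0$, $f=0$ of Theorem 1 below.
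- **Rates.** Liu and Yu [LY] obtain a TAP error $O_P(1/N)$ for Bayesian linear regression with a spherical prior. This is a 2-spin model with Marchenko–Pastur spectrum and a particular linear field.

### 1.3 New results

**Fields.** For a bounded set $T=-T\subset\mathbb R^N$, put $\|x\|_T=\sup_{\mathbf t\in T}\mathbf t\cdot x$. Let $\mathcal F_N(L,w)$ be the class of $f:B\to\mathbb R$ for which there is such a set $T\subset LB$ with
$$|f(x)-f(x')|\le\|x-x'\|_T\quad(x,x'\in B),\qquad \mathbb E\|g\|_T\le w\sqrt N ,$$
where $g$ is a standard Gaussian vector. This is a version of Eldan's Gaussian-width gradient complexity [E].

Every $L$-Lipschitz field of rank $d$ belongs to $\mathcal F_N(L,L\sqrt{d/N})$. Some fields of full rank also have $w\to0$. Examples are $\sum_i|x_i|^p$ with $p\ge3$, and the maximum of $e^{o(N)}$ linear forms of bounded norm.

**The TAP functional.** Let $\mu_+=\max\operatorname{supp}\mu$ and $s_\mu=\int(\mu_+-a)^{-1}\mu(da)\in(0,\infty]$. Define
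$$W(v)=\inf_{z>\mu_+}\Big\{zv-\int\log(z-a)\,\mu(da)\Big\}-1,\qquad \xi_q(t)=\xi(q+t)-\xi(q)-\xi'(q)t,$$
$$\operatorname{Cor}(q)=\tfrac12W(1-q)+\tfrac12\xi_q(1-q),\qquad \operatorname{TAP}_f(m)=h(m)+f(m)+\operatorname{Cor}(|m|^2).$$
The correction $\operatorname{Cor}$ is the sum of the entropy $\frac12\log(1-q)$ and the Onsager terms of $A$ and $X$.

**The Plefka set.** Put $\Gamma(q)=\xi(q)+W(1-q)$ and
$$\mathcal P=\Big\{q\in[0,1):\ 1-q\le s_\mu,\ \ \Gamma(q')\le\Gamma(q)+\Gamma'(q)(q'-q)\ \text{ for all }q'\in[q,1)\Big\}.$$
Thus, to the right of $q$, the graph of $\Gamma$ must lie below its tangent at $q$. The set $\mathcal P$ depends only on $\mu$ and $\xi$.

**Theorem 1.** *Fix $L<\infty$ and $w_N\to0$. On an event of probability one,*
$$\lim_{N\to\infty}\ \sup_{f\in\mathcal F_N(L,w_N)}\Big|F_N(f)-\sup_{m:\ |m|^2\in\mathcal P}\operatorname{TAP}_f(m)\Big|=0 .$$

To recover [BBF], take $\xi=0$, $A=2\beta M_N$ and the field $\beta f_N$. Then $\Gamma$ is concave, so the tangent condition is automatic. In their notation, $\operatorname{Cor}(q)=\frac12\log(1-q)+F_\mu(\beta(1-q))$ and $\mathcal P=\{\beta(1-q)\le\beta_c\}$.

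Theorem 1 adds the mixed $p$-spin term to their result, removes their three spectral assumptions, and enlarges the class of fields. With $A=0$ it answers the question of [B] for spherical spins.

Rank $o(N)$ cannot be replaced by rank $\alpha N$. Indeed, for $A=0$, $\xi=0$ and $f=-|P_Ux|$ with $\dim U=\lfloor\alpha N\rfloor$, the TAP supremum is $0$ while $\limsup F_N(f)<0$. The Plefka set cannot be enlarged either.

**Theorem 2.** *Let $\xi\not\equiv0$ and $q\in[0,1)\setminus\mathcal P$. There are constants $c,L>0$, a deterministic sequence $d_N=o(N)$, points $m_N$ with $|m_N|^2=q$, and random fields $f_N$ with the following property. Almost surely, for all large $N$, the field $f_N$ is $L$-Lipschitz of rank at most $d_N$, and*
$$\operatorname{TAP}_{f_N}(m_N)\ge F_N(f_N)+c .$$

For 2-spin models we also prove a non-asymptotic formula, which needs no limiting spectrum.

**Theorem 3.** *Let $\xi=0$. Let $A$ be any symmetric matrix with $\|A\|\le\Lambda$ and eigenvalues $a_1\ge\dots\ge a_N$. Let $f$ be $L$-Lipschitz of rank $d$, and suppose $d':=d+4\le N/2$. Put*
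$$W_N(v)=\inf_{z>a_{d'+1}}\Big\{zv-\frac1N\sum_{i>d'}\log(z-a_i)\Big\}-1 .$$
*Then*
$$\Big|F_N(f)-\sup_{|m|<1}\big\{\tfrac12m\cdot Am+f(m)+\tfrac12W_N(1-|m|^2)\big\}\Big|\le C(\Lambda,L)\,\frac{d'}N\log\frac N{d'} .$$
*The order of this bound is attained for $1\le d\le cN$, where $c>0$ is universal.*

### 1.4 Method and credit

A small linear field, chosen by a penalized maximization, turns any Gibbs measure into a state that is sub-Gaussian around its barycenter. Such a state responds to a small independent copy of the disorder exactly as an annealed system does. Concavity in the variance of the disorder then forces the whole slice around the barycenter to be annealed. This yields both the Onsager term and the Plefka condition.

The one deep input is the multi-species Crisanti–Sommers formula of Bates and Sohn [BS], stated in Section 3. In particular, our proof does not give a derivation independent of the Parisi theory.

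Section 4 adapts Subag's uniform concentration on bands [S1, S2]. It also uses Chatterjee's log-convexity argument for disorder chaos [C] and Latała's interpolation [T2, §1.4]. The use of small linear tilts to produce concentrated states is familiar from [E].

Below, $C$ and $c$ denote positive constants independent of $N$.

## 2. Preliminaries

### 2.1 The function W

By Legendre duality, $W$ is concave and $C^1$, with derivative
$$K(v)=\inf\Big\{z>\mu_+:\ \int\frac{\mu(da)}{z-a}\le v\Big\}.$$
We always write $v=1-q$. For $0\le t<v$ let
$$J_q(t)=W(v)-W(v-t)-tK(v)=\int_0^t\big(K(v-u)-K(v)\big)\,du,$$
and set
$$\Delta(q)=\sup_{0\le t<v}\{\xi_q(t)-J_q(t)\}\ge0 .$$
The tangent condition in the definition of $\mathcal P$ is $\Delta(q)=0$. The function $\Delta$ is lower semicontinuous on $[0,1)$. Since $K$ is constant on $[s_\mu,\infty)$,
$$\mathcal P=\{\Delta=0\}\quad\text{if }\xi\not\equiv0,\qquad\qquad \mathcal P=\{1-q\le s_\mu\}\quad\text{if }\xi\equiv0. \tag{2.1}$$

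Suppose $\mu$ and $\tilde\mu$ can be coupled so that $|a-\tilde a|\le\varepsilon$. Shifting $z$ by $\varepsilon$ in the definitions gives
$$|W(v)-\tilde W(v)|\le\varepsilon v,\qquad|K-\tilde K|\le\varepsilon,\qquad|J_q-\tilde J_q|\le2\varepsilon,\qquad|\Delta-\tilde\Delta|\le2\varepsilon. \tag{2.2}$$
Taking $\tilde\mu=\delta_0$ gives $|W(v)-\log v|\le\Lambda v$. Hence $\operatorname{Cor}(q)\to-\infty$ as $q\to1$.

### 2.2 Smoothness

Let $\ell_N=\sup_B\|\nabla^2X\|$. It also bounds $|X|$ and $|\nabla X|$ on $B$, since both vanish at $0$.

We have $\ell_N\le N^{-1/2}\sum_pp^2\gamma_p\|J_p\|$, where $\|J_p\|$ is the injective norm. The standard net bound $\mathbb E\|J_p\|\le Cp\sqrt N$ and Gaussian concentration give
$$\mathbb E\ell_N^2\le C,\qquad\mathbb P(\ell_N>C)\le e^{-cN}. \tag{2.3}$$

### 2.3 Concentrated measures

We may assume $w_N>0$. Put $k=k_N=\lceil Nw_N\rceil=o(N)$. For a probability measure $\nu$ on $\mathbb R^N$ define
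$$\mathsf p(\nu)=\sup_{|\mathbf t|\le1}\Big(\int(\mathbf t\cdot y)^{2k}\,\nu(dy)\Big)^{1/2k}.$$

**Lemma 4.** *Let $f\in\mathcal F_N(L,w_N)$ and $m\in B$, and let $\nu$ be supported on $B-m$. Then*
$$\int|f(m+y)-f(m)|\,\nu(dy)\le2\sqrt{w_N}+CL\,\mathsf p(\nu).$$

*Proof.* By Sudakov's inequality, the set $T$ associated with $f$ has a $\sqrt{w_N}$-net $T_0\subset T$ with $\log|T_0|\le CNw_N\le Ck$. For $|y|\le2$,
$$\|y\|_T\le2\sqrt{w_N}+\Big(\sum_{\mathbf t\in T_0}(\mathbf t\cdot y)^{2k}\Big)^{1/2k}.$$
Integrate and apply Jensen's inequality. ∎

## 3. Slices for a finite spectrum

In Sections 3–5 we assume that $A=\sum_{s=1}^na_sP_{V_s}$. Here $\mathbb R^N=\bigoplus_sV_s$ is an orthogonal decomposition, $n$ and the $a_s$ do not depend on $N$, and $N_s=\dim V_s$ satisfies $N_s/N\to\lambda_s>0$.

### 3.1 Coordinates

A *frame* is a family $\mathbf e=(\mathbf e_s)$ of unit vectors $\mathbf e_s\in V_s$. Let
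$$\Omega_{\mathbf e}=\Big\{\omega=\sum_s\omega_s:\ \omega_s\in V_s\cap\mathbf e_s^\perp,\ |\omega_s|=1\Big\},$$
and let $\rho=\rho_{\mathbf e}$ be the uniform measure on this product of spheres. Let
$$\Theta=\{\theta=(b,c)\in\mathbb R^n\times[0,\infty)^n:\ |b|^2+|c|^2=1\}.$$
We call $\theta$ *interior* if all $c_s>0$. Given $\mathbf e$ and $\theta$, we write
$$m=\sum_sb_s\mathbf e_s,\qquad y=y(\omega)=\sum_sc_s\omega_s,\qquad r_s=c_s^2,\qquad q=|m|^2,\qquad v=\sum_sr_s .$$

Almost every point of the sphere has a unique representation $\sigma=m+y$, with coordinates $\theta(\sigma)$ and $\omega(\sigma)$. Under $\pi_N$ these coordinates are independent. The law of $\omega(\sigma)$ is $\rho$, and $\theta(\sigma)$ has density proportional to $\prod_sc_s^{N_s-2}$ on $\Theta$. Laplace's method gives
$$\lim_{\varepsilon\downarrow0}\lim_{N\to\infty}\frac1N\log\pi_N\big(|\theta(\sigma)-\theta|<\varepsilon\big)=\frac12\sum_s\lambda_s\log\frac{r_s}{\lambda_s}\in[-\infty,0]. \tag{3.1}$$
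For a fixed $\theta$ we have $|\sigma-m-y(\omega(\sigma))|=|\theta(\sigma)-\theta|$.

Define $Y(\omega)=X(m+y)-X(m)-\nabla X(m)\cdot y$. Since $y$ is orthogonal to $m$ and to $Am$,
$$h(m+y)=h(m)+\tfrac12\sum_sa_sr_s+\nabla X(m)\cdot y+Y(\omega). \tag{3.2}$$
Write $R=y(\omega)\cdot y(\omega')$. For deterministic $\mathbf e$ and $\theta$, the field $Y$ is centered Gaussian, and
$$\mathbb EY(\omega)Y(\omega')=\xi_q(R)/N,\qquad|\xi_q(R)|\le\kappa R^2,\qquad\kappa:=1+\xi''(1). \tag{3.3}$$

### 3.2 The free energy of a slice

We use the following result.

**Crisanti–Sommers formula** [BS, Corollary 2.3]. *Let $\Xi$ be a power series in $n$ variables with nonnegative coefficients and no constant or linear term. Assume that it converges at $(1+\varepsilon)\mathbf 1$ for some $\varepsilon>0$ and is convex on $[0,1]^n$. Let $Y_\Xi$ be a centered Gaussian field on $\Omega_{\mathbf e}$ with covariance $\Xi((\omega_s\cdot\omega_s')_s)/N$. Then $\frac1N\log\int e^{NY_\Xi}d\rho$ converges, almost surely and in mean, to $\inf\mathcal B(\zeta,\phi)$, where*
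$$2\mathcal B(\zeta,\phi)=\sum_s\lambda_s\Big[\int_0^{u_*}\frac{d\phi_s(u)}{\int_u^1\alpha\,d\phi_s}+\log(1-\phi_s(u_*))\Big]+\int_0^1\alpha\,d(\Xi\circ\phi).$$
*Here $\zeta$ is a probability measure on $[0,1]$ with distribution function $\alpha$. The path $\phi:[0,1]\to[0,1]^n$ is continuous and coordinatewise nondecreasing, with $\sum_s\lambda_s\phi_s(u)=u$. The infimum is over the pairs for which some $u_*<1$ satisfies $\alpha(u_*)=1$ and $\max_s\phi_s(u_*)<1$.*

The total dimension here is $N-n$ rather than $N$, which does not affect the limit.

For interior $\theta$ and $\tau\ge0$, the formula applies to $\Xi(z)=\tau\xi_q(r\cdot z)$. We may therefore define
$$\Psi_\tau(r)=\lim_{N\to\infty}\frac1N\mathbb E\log\int e^{N\sqrt\tau\,Y}d\rho,\qquad D_\tau(r)=\frac\tau2\xi_q(v)-\Psi_\tau(r).$$
Thus $D_\tau$ is the gap between the annealed and quenched free energies of the slice. For $z\in[0,1)^n$ let $I(z)=-\sum_s\lambda_s\big(z_s+\log(1-z_s)\big)$.

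**Lemma 5.** *The function $\tau\mapsto D_\tau(r)$ is nonnegative and convex, and $D_0(r)=0$. Moreover,*
$$\sup_z\Big(\sqrt{\tau\xi_q(r\cdot z)}-\sqrt{I(z)}\Big)_+^2\ \le\ 2D_\tau(r)\ \le\ \sup_z\big\{\tau\xi_q(r\cdot z)-I(z)\big\}.$$
*In particular, $D_\tau(r)=0$ if and only if $\tau\xi_q(r\cdot z)\le I(z)$ for all $z\in[0,1)^n$.*

*Proof.* Nonnegativity is Jensen's inequality. Convexity holds because $\Psi_\tau$ is an infimum of affine functions of $\tau$.

For the upper bound, write
$$\int_u^1\alpha\,d\phi_s=1-\phi_s(u)-\int_u^{u_*}(1-\alpha)\,d\phi_s .$$
Use $\frac1{a-b}\ge\frac1a+\frac b{a^2}$ and Fubini's theorem. The $s$-th bracket in $2\mathcal B$ is then at least $\int_0^{u_*}(1-\alpha)\frac{\phi_s}{1-\phi_s}\,d\phi_s$. Since $\partial_sI(z)=\lambda_sz_s/(1-z_s)$,
$$2\mathcal B\ \ge\ \Xi(\mathbf 1)-\int_0^{u_*}(1-\alpha)\,d\big((\Xi-I)\circ\phi\big)\ =\ \Xi(\mathbf 1)-\int(\Xi-I)\circ\phi\;d\zeta .$$
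As $\Xi(\mathbf 1)=\tau\xi_q(v)$, this proves the upper bound.

For the lower bound, suppose $\Xi(z)>I(z)$. Let $\phi$ be piecewise linear from $0$ to $z$ to $\mathbf 1$. Take $u_*=\sum_s\lambda_sz_s$ and $\zeta=(1-x)\delta_0+x\delta_{u_*}$ with $0<x<1$. Then
$$2\mathcal B=\Xi(\mathbf 1)-x\Xi(z)+\sum_s\lambda_s\frac{\log(1-xz_s)-x\log(1-z_s)}{1-x}\le\Xi(\mathbf 1)-x\Xi(z)+\frac{x}{1-x}I(z).$$
Choose $1-x=\sqrt{I(z)/\Xi(z)}$. ∎

### 3.3 The optimal radii

Set
$$S(r)=\frac12\sum_s\Big(a_sr_s+\lambda_s\log\frac{r_s}{\lambda_s}\Big),\qquad r_s^*(v)=\frac{\lambda_s}{K(v)-a_s}.$$
Here $s_\mu=\infty$. Hence $\sum_sr_s^*(v)=v$, and each $r_s^*$ is increasing in $v$.

If $\sum_sr_s=v$ and $\varrho_s=r_s/r_s^*(v)$, direct substitution gives
$$W(v)-2S(r)=\sum_s\lambda_s(\varrho_s-1-\log\varrho_s). \tag{3.4}$$
So $r^*(v)$ is the unique maximizer of the strictly concave function $S$ on $\{\sum_sr_s=v\}$, and the maximum is $W(v)/2$.

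Now let $z\in[0,1)^n$, $t=r^*(v)\cdot z$ and $\tilde r_s=(1-z_s)r_s^*(v)$. Using $\lambda_s=(K(v)-a_s)r_s^*(v)$, we find
$$I(z)=W(v)-2S(\tilde r)-tK(v).$$
Applying (3.4) at $v-t$ gives
$$\min\{I(z):\ r^*(v)\cdot z=t\}=J_q(t),\qquad\text{attained at }\ z_s=1-\frac{r_s^*(v-t)}{r_s^*(v)} . \tag{3.5}$$
Together with Lemma 5, this shows that
$$2D_1(r^*(v))\le\Delta(q),\qquad\text{and}\qquad D_1(r^*(v))=0\iff\Delta(q)=0. \tag{3.6}$$

## 4. An estimate that is uniform over all slices

Let $H(\nu|\rho)$ denote relative entropy. Taking the supremum over probability measures $\nu$ on $\Omega_{\mathbf e}$, define
$$\Phi_N^\delta(\mathbf e,\theta)=\sup\Big\{\int Y\,d\nu-\frac1NH(\nu|\rho):\ \mathsf p(\nu)\le\delta\Big\}.$$
Without the constraint, this would equal $\frac1N\log\int e^{NY}d\rho$ by the Gibbs variational principle.

**Proposition 6.** *Almost surely, for every interior $\theta$,*
$$\lim_{j\to\infty}\ \limsup_{N\to\infty}\ \sup_{\mathbf e}\big|\Phi_N^{1/j}(\mathbf e,\theta)-\Psi_1(r)\big|=0 .$$

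*Proof.* We use the inequalities
$$\|R\|_{L^{2k}(\nu\otimes\nu)}\ \le\ \mathsf p(\nu)\ \le\ (\min_sc_s)^{-1}\,\|R\|_{L^{2k}(\nu\otimes\nu)}^{1/2}. \tag{4.1}$$
The first holds because $R=\omega\cdot\sum_sr_s\omega_s'$ and $|\sum_sr_s\omega_s'|\le1$. The second follows from Cauchy–Schwarz and the identity $\|\int y^{\otimes2k}d\nu\|^2=\iint R^{2k}d\nu\,d\nu$.

By concentration on spheres, there is $\alpha_0\in(0,1)$ such that, for large $N$,
$$\iint e^{2\alpha_0NR^2}d\rho\,d\rho\le2 . \tag{4.2}$$
In particular $\mathsf p(\rho)\to0$, so the constraint set is nonempty for large $N$.

*Step 1: uniform concentration.* If $\mathsf p(\nu)\le\delta$, then (3.3) and (4.1) give $\operatorname{Var}\int Yd\nu\le\kappa\delta^2/N$. Gaussian concentration therefore gives, for fixed $(\mathbf e,\theta)$,
$$\mathbb P\big(|\Phi_N^\delta-\mathbb E\Phi_N^\delta|>\sqrt\delta\big)\le2e^{-N/(2\kappa\delta)} .$$

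Two frames $\mathbf e,\mathbf e'$ are related by a rotation $O$ that preserves each $V_s$ and satisfies $\|O-\mathrm{Id}\|=\max_s|\mathbf e_s-\mathbf e_s'|$. This rotation maps $\rho_{\mathbf e}$ to $\rho_{\mathbf e'}$ and preserves $\mathsf p$. Hence $\Phi_N^\delta$ is $C\ell_N$-Lipschitz in $(\mathbf e,\theta)$.

The parameter set has a $\delta$-net with at most $(C/\delta)^{N+2n}$ points. For each sufficiently small $\delta$, a union bound, (2.3) and the Borel–Cantelli lemma give, almost surely,
$$\limsup_{N\to\infty}\ \sup_{\mathbf e,\theta}|\Phi_N^\delta-\mathbb E\Phi_N^\delta|\le C\sqrt\delta .$$

The expectation does not depend on $\mathbf e$. For interior $\theta$, its limit superior is at most $\Psi_1(r)$. It remains to show that $\liminf_N\mathbb E\Phi_N^\delta\ge\Psi_1(r)$ for fixed $\delta>0$ and interior $\theta$.

*Step 2: chaos.* Let $Y^1,Y^2$ be independent copies of $Y$, and put $Y_t^i=\sqrt t\,Y+\sqrt{1-t}\,Y^i$. Let $G_t^i$ be the probability measure proportional to $e^{NY_t^i}\rho$. Write $\langle\cdot\rangle_t$ for the average over independent samples $\omega^1,\omega^2$ from $G_t^1$ and $\tilde\omega^1,\tilde\omega^2$ from $G_t^2$. Put $R_{ij}=y(\omega^i)\cdot y(\tilde\omega^j)$.

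For $\lambda\ge0$, Gaussian integration by parts gives
$$\frac d{dt}\mathbb E\langle e^{\lambda NR_{11}^2}\rangle_t=N\,\mathbb E\Big\langle e^{\lambda NR_{11}^2}\sum_{i,j\le2}(-1)^{i+j}\xi_q(R_{ij})\Big\rangle_t\le4\kappa N\,\mathbb E\langle R_{11}^2e^{\lambda NR_{11}^2}\rangle_t .$$
For the inequality, use (3.3), expand the exponential, and apply Hölder's inequality to each term. This works because the four overlaps have the same law.

Thus $\mathbb E\langle e^{(2\alpha_0-4\kappa t)NR_{11}^2}\rangle_t$ is nonincreasing on $[0,t_0]$, where $t_0=\alpha_0/(4\kappa)$. At $t=0$ the two samples are independent, and each has law $\rho$ by rotation invariance. By (4.2), $\mathbb E\langle e^{\alpha_0NR_{11}^2}\rangle_{t_0}\le2$. Hence $\varphi(t):=\mathbb E\langle R_{11}^{2k}\rangle_t$ satisfies
$$\varphi(t_0)\le(Ck/N)^k .$$

Now $\varphi(t)$ is the expected inner product of $\int y^{\otimes2k}dG_t^1$ and $\int y^{\otimes2k}dG_t^2$. These are the same function evaluated at two Gaussian fields with correlation $t$. The Hermite expansion gives $\varphi(t)=\sum_j\varphi_jt^j$, with $\varphi_j\ge0$ and $\sum_j\varphi_j=\varphi(1)\le1$. For $t=t_0^\vartheta$ with $0<\vartheta<1$, Hölder's inequality gives $\varphi(t)\le\varphi(t_0)^\vartheta$. Since $k=o(N)$,
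$$\varphi(t)^{1/2k}\to0\qquad\text{for every fixed }t\in(t_0,1). \tag{4.3}$$

*Step 3: a trial measure.* Let $\bar\nu=\mathbb E[G_t^1\mid Y]$. Then $\mathbb E\iint R^{2k}d\bar\nu\,d\bar\nu=\varphi(t)$. By (4.1) and (4.3), $\mathsf p(\bar\nu)\to0$ in probability. Convexity of relative entropy gives
$$\mathbb E\Big[\int Yd\bar\nu-\frac1NH(\bar\nu|\rho)\Big]\ge\frac1N\mathbb E\log\int e^{NY_t^1}d\rho-\mathbb E\sup|Y-Y_t^1|\ge\Psi_1(r)-C\sqrt{1-t}-o(1).$$
Use $\bar\nu$ as a trial measure when $\mathsf p(\bar\nu)\le\delta$, and $\rho$ otherwise. This replacement costs at most $2\,\mathbb E\big[\sup|Y|\,;\ \mathsf p(\bar\nu)>\delta\big]$, which is $o(1)$ by (2.3). Let $N\to\infty$ and then $t\to1$. ∎

## 5. The TAP formula for a finite spectrum

Consider a subsequence of values of $N$ and fields $f_N\in\mathcal F_N(L,w_N)$ with $f_N(0)=0$. Put
$$E_N(q)=\max_{|m|^2=q}(h+f_N)(m).$$
We call the sequence *convergent* if $F_N(f_N)\to F$ and $E_N\to E$ uniformly on $[0,1]$, for some $F$ and $E$. When $\ell_N$ is bounded, every such sequence of fields has a convergent subsequence by the Arzelà–Ascoli theorem, and $E$ is continuous.

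**Proposition 7.** *Almost surely, the following statements hold for every convergent sequence of fields.*

*(a) For all $q\in[0,1)$, we have $F\ge E(q)+\operatorname{Cor}(q)-\frac12\Delta(q)$.*

*(b) For every $\eta\in(0,1)$, there is $q\in[0,1)$ with $\Delta(q)=0$ and $F\le E(q)+\operatorname{Cor}(q)+\eta$.*

*Proof.* Let $X'$ be an independent copy of the disorder sequence $X$. The field $X+\sqrt\varepsilon X'$ has mixture $(1+\varepsilon)\xi$. By Fubini's theorem, almost every realization of $X$ has these three properties:

- $\ell_N$ is bounded.
- The conclusion of Proposition 6 holds for $X$.
- For every rational $\varepsilon>0$ and almost every $X'$, that conclusion holds for $X+\sqrt\varepsilon X'$, with limit $\Psi_{1+\varepsilon}$.

Fix such a realization. The fields $f_N$ and all objects constructed from them are now deterministic. Put $g_N=h+f_N$ and
$$\mathcal L_N(u)=\frac1N\log\int e^{N(g_N(\sigma)+u\cdot\sigma)}\,\pi_N(d\sigma).$$

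**Proof of (a).** We first show that, for any interior $\theta$, any sequence of frames and any vectors $u_N\in B$,
$$\liminf_N\big[\mathcal L_N(u_N)-g_N(m)-u_N\cdot m\big]\ge S(r)+\Psi_1(r). \tag{5.1}$$
Restrict the integral to $|\theta(\sigma)-\theta|<\varepsilon$, and let $\varepsilon\downarrow0$ after $N\to\infty$. By Lipschitz continuity, (3.1) and (3.2), the left side of (5.1) is at least
$$S(r)+\liminf_N\frac1N\log\int\exp\Big(N\big[Y+(\nabla X(m)+u_N)\cdot y+f_N(m+y)-f_N(m)\big]\Big)\,d\rho .$$
Apply the Gibbs variational principle with a measure $\nu$ satisfying $\mathsf p(\nu)\le\delta$. The law of $y$ under $\nu$ also has $\mathsf p\le\delta$. By Lemma 4, the terms in the bracket other than $Y$ contribute at least $-C\delta-o(1)$. So the normalized logarithm is at least $\Phi_N^\delta-C\delta-o(1)$, and Proposition 6 gives (5.1).

Now fix $q$, and let $m_N$ attain $E_N(q)$. Choose frames in which $m_N=\sum_sb_{N,s}\mathbf e_s$, and pass to a subsequence along which $b_N\to b$. Apply (5.1) with $u_N=0$ and $r=r^*(v)$. By (3.4) and (3.6),
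$$S(r)+\Psi_1(r)=\operatorname{Cor}(q)-D_1(r)\ge\operatorname{Cor}(q)-\tfrac12\Delta(q).$$
This proves (a).

**Proof of (b).** We pass to further subsequences without changing notation.

*Step 1: a sub-Gaussian state.* The function $\mathcal L_N$ is smooth and 1-Lipschitz. Let $u=u_N$ maximize $\mathcal L_N(u)-|u|^2/(2\eta)$ over $\mathbb R^N$. Let $G$ be the probability measure proportional to $e^{N(g_N(\sigma)+u\cdot\sigma)}\pi_N(d\sigma)$, and let $\bar m$ be its barycenter. Then
$$\bar m=\nabla\mathcal L_N(u)=u/\eta,\qquad|u|\le\eta,\qquad\mathcal L_N(u)\ge\mathcal L_N(0)=F_N(f_N). \tag{5.2}$$
By maximality, for every $u'\in\mathbb R^N$,
$$\frac1N\log\int e^{Nu'\cdot(\sigma-\bar m)}dG=\mathcal L_N(u+u')-\mathcal L_N(u)-u'\cdot\bar m\le\frac{|u'|^2}{2\eta}.$$
Consequently
$$G\big(|\mathbf t\cdot(\sigma-\bar m)|\ge x\big)\le2e^{-N\eta x^2/2}\qquad(|\mathbf t|\le1,\ x\ge0). \tag{5.3}$$
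In particular, the law of $\sigma-\bar m$ under $G$ has $\mathsf p\le C\sqrt{k/(\eta N)}\to0$.

*Step 2: projection onto a slice.* Choose a frame $\mathbf e$ whose span contains $\bar m$. By (5.3) and Lemma 4, the quantities
$$f_N(\sigma)-f_N(\bar m),\qquad u\cdot(\sigma-\bar m),\qquad\nabla X(\bar m)\cdot(\sigma-\bar m),\qquad\mathbf e_s\cdot(\sigma-\bar m)\quad(s\le n)$$
are uniformly $o(1)$ on a set of $G$-measure at least $1/2$.

Split this set according to which of the $N^n$ cubes of side $1/N$ contains the coordinate $c(\sigma)\in[0,1]^n$. One piece $\mathcal E_N$ has $G(\mathcal E_N)\ge1/(2N^n)$. Along a subsequence, there is $\theta\in\Theta$ such that $\theta(\sigma)\to\theta$ uniformly on $\mathcal E_N$.

Since $dG/d\pi_N\le e^{CN}$, we have $\pi_N(\mathcal E_N)\ge e^{-CN}$. By (3.1), $\theta$ is interior. From now on $m,y,r,q,Y$ refer to this $\theta$ and to the frame $\mathbf e$.

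We have $|\bar m-m|\to0$, and $\sigma=m+y(\omega(\sigma))+o(1)$ uniformly on $\mathcal E_N$. By (3.2), uniformly on $\mathcal E_N$,
$$g_N(\sigma)+u\cdot\sigma=g_N(m)+u\cdot m+\tfrac12\sum_sa_sr_s+Y(\omega(\sigma))+o(1).$$
Along a further subsequence, the limit
$$\psi=\lim_N\big[\mathcal L_N(u)-g_N(m)-u\cdot m\big]-S(r) \tag{5.4}$$
exists.

Let $\nu$ be the law of $\omega(\sigma)$ under $G(\cdot\mid\mathcal E_N)$. The independence of $\theta(\sigma)$ and $\omega(\sigma)$ under $\pi_N$, together with (3.1), gives the uniform pointwise bound
$$\frac1N\log\frac{d\nu}{d\rho}\le Y-\psi+o(1). \tag{5.5}$$

For $|y'|\le1$, (5.3) gives $\int e^{N\eta(y'\cdot(\sigma-\bar m))^2/4}dG\le3$. On $\mathcal E_N$ we have $y=\sigma-\bar m+o(1)$. Therefore
$$\iint e^{N\eta R^2/4}\,d\nu\,d\nu\le e^{o(N)}. \tag{5.6}$$

Finally, apply (5.1) with the same $b$ but other radii. This gives
$$\psi\ge\Psi_1(r')+S(r')-S(r)\qquad\text{for all }r'\in(0,\infty)^n\text{ with }\sum_sr_s'=v. \tag{5.7}$$

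*Step 3: an independent perturbation.* Fix a rational $\varepsilon>0$ with $\varepsilon\kappa\le\eta/8$. Let $Y'$ be defined from $X'$ in the same way as $Y$ from $X$. Put
$$Z'=\int e^{N\sqrt\varepsilon\,Y'}d\nu,\qquad d\nu'=\frac{e^{N\sqrt\varepsilon\,Y'}}{Z'}\,d\nu .$$
In this step, probabilities and expectations refer to $X'$ only. We have $\mathbb EZ'=e^{N\varepsilon\xi_q(v)/2}$. By (3.3) and (5.6),
$$\mathbb E\Big[Z'^2\iint e^{N\eta R^2/8}d\nu'd\nu'\Big]=(\mathbb EZ')^2\iint e^{N\varepsilon\xi_q(R)+N\eta R^2/8}d\nu\,d\nu\le(\mathbb EZ')^2e^{o(N)}. \tag{5.8}$$

The Paley–Zygmund inequality now gives $\mathbb P(Z'\ge\frac12\mathbb EZ')\ge e^{-o(N)}$. On the other hand, $\frac1N\log Z'$ deviates from its mean by more than $x$ with probability at most $2e^{-cNx^2}$. Together with Jensen's inequality, these bounds imply
$$\frac1N\log Z'\to\frac\varepsilon2\xi_q(v)\quad\text{in probability.}$$

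By Markov's inequality and (5.8), it follows that $\frac1N\log\iint e^{N\eta R^2/8}d\nu'd\nu'\to0$ in probability. So for each $x>0$, with probability tending to one,
$$\|R\|_{L^{2k}(\nu'\otimes\nu')}\le x+e^{-N\eta x^2/(32k)} .$$
Since $k=o(N)$, (4.1) shows that $\mathsf p(\nu')\to0$ in probability.

By (5.5),
$$\int(Y+\sqrt\varepsilon\,Y')\,d\nu'-\frac1NH(\nu'|\rho)=\frac1N\log Z'+\int\Big(Y-\frac1N\log\frac{d\nu}{d\rho}\Big)d\nu'\ge\frac1N\log Z'+\psi-o(1).$$
Use $\nu'$ as a trial measure in Proposition 6 for $X+\sqrt\varepsilon X'$. That proposition is uniform over frames, so it applies although our frame depends on $X$. We obtain
$$\Psi_{1+\varepsilon}(r)\ge\psi+\frac\varepsilon2\xi_q(v). \tag{5.9}$$

*Step 4: the slice is annealed.* Combining (5.9) with (5.7) at $r'=r$ gives $D_{1+\varepsilon}(r)\le D_1(r)$. By Lemma 5, $D_{1+\varepsilon}(r)\ge(1+\varepsilon)D_1(r)\ge0$. Hence
$$D_1(r)=D_{1+\varepsilon}(r)=0 .$$
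Then (5.9) gives $\psi\le\frac12\xi_q(v)$, and Lemma 5 gives
$$(1+\varepsilon)\,\xi_q(r\cdot z)\le I(z)\qquad\text{for all }z\in[0,1)^n. \tag{5.10}$$

*Step 5: the radii are optimal.* The function $\xi_q$ is a power series with nonnegative coefficients and radius of convergence greater than $v$. Hence $t\xi_q'(t)\le C\xi_q(t)$ on $[0,v]$.

If $\sum_sr_s'=v$ and $r_s'\le(1+\delta)r_s$ for all $s$, it follows that $\xi_q(r'\cdot z)\le(1+\delta)^C\xi_q(r\cdot z)$ for all $z$. By (5.10) and Lemma 5, $\Psi_1(r')=\frac12\xi_q(v)\ge\psi$ for all such $r'$ when $\delta$ is small. For these $r'$, (5.7) gives $S(r')\le S(r)$.

Thus $r$ is a local maximizer of the strictly concave function $S$ on $\{\sum_sr_s=v\}$, and so $r=r^*(v)$. By (3.6), $\Delta(q)=0$. Finally, (5.2) and (5.4) give
$$F\le E(q)+\eta+S(r^*(v))+\psi\le E(q)+\operatorname{Cor}(q)+\eta .\qquad∎$$

## 6. Proof of Theorem 1

We return to general $A_N$ and $\mu$. Fix $\varepsilon\in\{1/2,1/3,\dots\}$. Cover $[-\Lambda,\Lambda]$ by finitely many disjoint intervals of length at most $\varepsilon$ whose endpoints are not atoms of $\mu$. In each interval of positive $\mu$-mass choose a point $a_s\in\operatorname{supp}\mu$, and move all eigenvalues of $A$ in that interval to $a_s$. Only $o(N)$ eigenvalues remain; move them to $a_1$.

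The resulting matrices $A^\varepsilon$ satisfy the assumption of Section 3. Their limiting spectral distribution can be coupled with $\mu$ within distance $\varepsilon$. Moreover,
$$A=A^\varepsilon+A'+A'',\qquad\|A'\|\le\varepsilon,\qquad\|A''\|\le2\Lambda,\qquad\operatorname{rank}A''=o(N). \tag{6.1}$$

If $f\in\mathcal F_N(L,w_N)$, then $f^\varepsilon(x)=f(x)+\frac12x\cdot A''x$ belongs to $\mathcal F_N(L+2\Lambda,w_N^\varepsilon)$, where
$$w_N^\varepsilon=w_N+2\Lambda\sqrt{\operatorname{rank}A''/N}\to0 .$$
The Hamiltonians of $(A,f)$ and $(A^\varepsilon,f^\varepsilon)$ differ by at most $\varepsilon$ on $B$.

Work on the event where $\ell_N$ is bounded and Proposition 7 holds for all these countably many approximations. Take any subsequence and any fields $f_N\in\mathcal F_N(L,w_N)$. Subtracting constants, we may assume $f_N(0)=0$. By a diagonal argument, we may assume that the sequence is convergent for the original model and for every approximation. It suffices to prove that its limits satisfy
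$$F=\sup_{q\in\mathcal P}\{E(q)+\operatorname{Cor}(q)\}. \tag{6.2}$$

Proposition 7(a) and (2.2) give $F\ge E(q)+\operatorname{Cor}(q)-\frac12\Delta(q)-C\varepsilon$, with $C$ independent of $\varepsilon$. This proves "$\ge$" in (6.2).

Proposition 7(b) with $\eta=\varepsilon$, together with (2.2), gives points $q_\varepsilon$ with
$$\Delta(q_\varepsilon)\le2\varepsilon,\qquad F\le E(q_\varepsilon)+\operatorname{Cor}(q_\varepsilon)+C\varepsilon .$$
Since $\operatorname{Cor}(q)\to-\infty$ as $q\to1$, the $q_\varepsilon$ have a limit point $q<1$. By lower semicontinuity $\Delta(q)=0$, and by continuity $F\le E(q)+\operatorname{Cor}(q)$. If $\xi\not\equiv0$, then $q\in\mathcal P$ by (2.1), and (6.2) follows.

If $\xi\equiv0$, apply the result just proved to the mixture $\varepsilon^2t^2$. Its Plefka set is contained in $\{1-q\le s_\mu\}=\mathcal P$. By (2.3), for large $N$ this perturbation changes the free energy and the TAP functional by at most $C\varepsilon$. Letting $\varepsilon\to0$ gives "$\le$" in (6.2). ∎

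## 7. Proof of Theorem 2

By (2.1), $\Delta(q)>0$. Since $J_q(t)\to\infty$ as $t\uparrow v$, the function $\xi_q-J_q$ has a maximizer $t\in(0,v)$. At this point,
$$K(v-t)-K(v)=\xi_q'(t)>0 .$$
Choose $\delta\in(0,t)$ with $\xi_q(t-\delta)>J_q(t)+\delta$.

Use the approximation (6.1) with $\varepsilon\le\min\{\delta/2,\xi_q'(t)/4\}$. The quantities of Section 3 now refer to $A^\varepsilon$, as do $W^\varepsilon$, $K^\varepsilon$ and $\operatorname{Cor}^\varepsilon$. In this section $C$ and $c$ do not depend on $\varepsilon$.

*Step 1: every slice loses a constant.* Let $z$ be the minimizer in (3.5). By (2.2),
$$I(z)\le J_q(t)+\delta,\qquad r_s^*(v-t)\le\frac{\lambda_s}{K^\varepsilon(v-t)-K^\varepsilon(v)}\le\frac{2\lambda_s}{\xi_q'(t)} .$$
For every $\delta'>0$ there is $C_{\delta'}$ such that $|x-1|\le\delta'+C_{\delta'}(x-1-\log x)$ for all $x>0$. So for positive $r$ with $\sum_sr_s=v$, (3.4) gives
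$$|r\cdot z-t|=\Big|\sum_s(1-\varrho_s)\,r_s^*(v-t)\Big|\le\frac\delta2+C\big(W^\varepsilon(v)-2S(r)\big).$$
Thus either $W^\varepsilon(v)-2S(r)\ge\delta/(2C)$, or $r\cdot z\ge t-\delta$. In the second case, Lemma 5 gives
$$2D_1(r)\ge\Big(\sqrt{\xi_q(t-\delta)}-\sqrt{J_q(t)+\delta}\Big)^2 .$$
In both cases,
$$S(r)+\Psi_1(r)\le\operatorname{Cor}^\varepsilon(q)-c. \tag{7.1}$$

*Step 2: the field.* Fix deterministic frames, and let $P$ be the projection onto the span of the frame. Put $b=(\sqrt q,0,\dots,0)$ and $m=\sqrt q\,\mathbf e_1$. Define
$$f(x)=-\tfrac12x\cdot A''x-\nabla X(m)\cdot x-L'|P(x-m)| ,$$
where the constant $L'$ is chosen below. This field has rank $o(N)$. By (2.3), its Lipschitz constant is eventually bounded by a deterministic constant.

Up to an error of at most $\varepsilon$, we have $(h+f)(x)=\tilde g(x)-L'|P(x-m)|$, where
$$\tilde g(x)=\tfrac12x\cdot A^\varepsilon x+X(x)-\nabla X(m)\cdot x .$$
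For large $N$, the function $\tilde g$ is bounded by $C$ and is $C$-Lipschitz.

Cover the compact set $\{(b',c')\in\Theta:b'=b\}$ by finitely many open balls centered in it, with radii at most $\varepsilon$. By (3.1), we can take the radii small enough that the following two statements hold.

- A ball with non-interior center contributes at most $e^{N(\tilde g(m)+\operatorname{Cor}(q)-c)}$ to the partition function for large $N$.
- A ball with interior center contributes at most $e^{N(\tilde g(m)+S(r)+\Psi_1(r)+C\varepsilon)}$, almost surely for large $N$.

The second statement uses (3.2) and the almost sure convergence in the Crisanti–Sommers formula.

Outside these balls, $|P(\sigma-m)|$ is bounded below by a positive constant. For large $L'$, the remaining region therefore also satisfies the first bound. By (7.1) and (2.2),
$$\limsup_N\big[F_N(f)-\operatorname{TAP}_f(m)\big]\le-c+C\varepsilon .$$
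Choose $\varepsilon$ small. ∎

## 8. Proof of Theorem 3

Constants in this section depend only on $\Lambda$ and $L$. Put $\varepsilon=d'/N$. Then $(\log N)/N\le\varepsilon\log(1/\varepsilon)$.

Adding $a\,\mathrm{Id}$ to $A$ adds $a/2$ to both quantities being compared. So we may assume $A\succeq2L\,\mathrm{Id}$, and also $f(0)=0$. Let $g(x)=\frac12x\cdot Ax+f(x)$. Then
$$0\le g(\sigma)-g(t\sigma)\le C(1-t)\qquad(|\sigma|=1,\ 0\le t\le1).$$
Polar coordinates and Stirling's formula give
$$F_N(f)=\frac1N\log\mathcal Z+O\Big(\frac{\log N}N\Big),\qquad\mathcal Z=\Big(\frac N{2\pi e}\Big)^{N/2}\int_Be^{Ng(x)}dx .$$

**Upper bound.** Write $f=f\circ P_U$ with $\dim U=d$. Let $V_0$ be spanned by the top $d'$ eigenvectors of $A$, and put $U'=U+V_0$. Partition the unit ball of $U'$ into at most $(C/\varepsilon)^{2d'}$ cells of diameter at most $\varepsilon$. Choose the cell whose preimage in $B$ under $P_{U'}$ contributes most to $\mathcal Z$.

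Let $m$ and $\Sigma$ be the mean and covariance of the probability density proportional to $e^{Ng}$ on that preimage. On the preimage we have $|P_{U'}(x-m)|\le\varepsilon$. Also, $\operatorname{tr}\Sigma\le1-|m|^2$. Gaussians maximize entropy for a given covariance, so
$$\frac1N\log\mathcal Z\le g(m)+\frac12\operatorname{tr}(A\Sigma)+\frac1{2N}\log\det(N\Sigma)+C\varepsilon\log\frac1\varepsilon .$$

For $z>a_{d'+1}\ge0$, let $Q$ equal the identity on $V_0$ and $z-A$ on $V_0^\perp$. Then
$$\frac1N\log\det(NQ\Sigma)\le\operatorname{tr}(Q\Sigma)-1,\qquad\operatorname{tr}((A+Q)\Sigma)\le z(1-|m|^2)+C\varepsilon^2 .$$
Taking the infimum over $z$ gives
$$\frac1N\log\mathcal Z\le g(m)+\frac12W_N(1-|m|^2)+C\varepsilon\log\frac1\varepsilon .$$

**Lower bound.** We have $|W_N(v)-(1-\varepsilon)\log v|\le C$ on $(0,1]$. It therefore suffices to consider $m$ with $v=1-|m|^2\ge c$.

Choose a subspace $V$ orthogonal to $U$, $m$ and $Am$, of even dimension $N'\in\{N-d-3,N-d-2\}$. List the eigenvalues of the compression of $A$ to $V$ in decreasing order. Lower each odd-indexed eigenvalue to the next one. This gives numbers $b_1=b_2\ge b_3=b_4\ge\dots\ge0$. By interlacing, $b_i\ge a_{i+d'}$ for $i\le N-d'$. In the eigenbasis of the compression,
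$$g(m+y)\ge g(m)+\tfrac12\sum_ib_iy_i^2\qquad(y\in V,\ |y|^2\le v).$$

Choose $z>b_1$ with $\frac1N\sum_i(z-b_i)^{-1}=v$. Then $a_{d'+1}<z\le C$. Let the $y_i$ be independent centered Gaussians with variances $1/(N(z-b_i))$. The variable $|y|^2$ has mean $v$ and is a sum of independent exponential variables. Hence its density is log-concave, and so are its distribution function $\mathsf F$ and the function $1-\mathsf F$.

Jensen's inequality gives $\log\mathsf F(v)\ge\mathbb E\log\mathsf F(|y|^2)=-1$, and likewise $\log(1-\mathsf F(v))\ge-1$. Markov's inequality gives $\mathsf F(4)\ge3/4>1-1/e$. By concavity, $\log\mathsf F$ has slope at least $c$ to the left of $v$. Therefore
$$\mathbb P(v-1/N\le|y|^2\le v)\ge c/N .$$
It follows that
$$\int_{y\in V,\,|y|^2\le v}e^{\frac N2\sum_ib_iy_i^2}dy\ge\frac cN\Big(\frac{2\pi}N\Big)^{N'/2}e^{Nzv/2}\prod_i(z-b_i)^{-1/2}\ge\frac cN\Big(\frac{2\pi}N\Big)^{N'/2}e^{N(W_N(v)+1)/2}.$$
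In the last step, at most two factors have $i>N-d'$, and these are bounded below.

Now integrate over the points $x=(m+y+y')/(1+\varepsilon)$, where $y$ is as above, $y'\in V^\perp$ and $|y'|\le\varepsilon$. These points lie in $B$ and satisfy $g(x)\ge g(m+y)-C\varepsilon$. The Jacobian is at least $e^{-d'}$. With $j=N-N'\le d'$, the set of allowed $y'$ has volume at least $(\varepsilon/\sqrt{d'})^j$. Hence
$$\mathcal Z\ge\frac cN\,e^{-Cd'}\Big(\frac\varepsilon{2\pi}\Big)^{j/2}e^{N(g(m)+W_N(v)/2)},$$
which is the required lower bound.

**Sharpness.** Take $A=0$ and $f(x)=-|P_Ux|$ with $\dim U=d\ge1$. Under $\pi_N$, the density of $P_U\sigma$ is at most $(N/2\pi)^{d/2}$. Thus
$$e^{NF_N(f)}\le\Big(\frac N{2\pi}\Big)^{d/2}\int_{\mathbb R^d}e^{-N|x|}dx\le\Big(\frac{ed}N\Big)^{d/2}.$$
The TAP functional at $m=0$ equals $\frac12W_N(1)\ge-d'/(2N)$. So the error is at least
$$\frac d{2N}\log\frac N{ed}-\frac{d'}{2N},$$
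which has the claimed order when $d\le cN$. ∎
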